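# A Hierarchy of Folded XXZ Models: Unjamming, Diagonalisation, and Lifetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

**The folded XXZ model governs the spin-1/2 XXZ chain at large anisotropy $\Delta$ on times of order one, and it leaves exponentially many states jammed. We prove that it is the first member of an infinite hierarchy. For every $n$, the states whose domains have at least $n$ sites can be dressed locally so as to span a sector that is conserved to any order in $1/\Delta$. On times of order $\Delta^{n-1}$ they evolve under an explicit local Hamiltonian $H_n$, with an error $O(1/\Delta)$ that is uniform in the system size. We diagonalise every $H_n$ completely and obtain sharp lifetimes for the dressed jammed states, including a family that does not unjam at any order.**

## 1 Introduction

A quantum chain with a large coupling can relax in stages. Each stage is governed by an effective Hamiltonian with more conservation laws than the original one, and it ends when smaller terms become relevant. The strong coupling expansion [1] gives the first effective Hamiltonian. The later ones are harder to find, because they must describe slow motion in the presence of fast, gapless excitations.

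For the XXZ chain the first stage is the folded XXZ model. Zadnik and Fagotti [2] solved it by coordinate Bethe Ansatz, exhibited its jammed states, and found those that survive the leading correction. Its fragmentation was studied in [3]. Pozsgay et al. [4] gave another solution and related it to the Maassarani–Mathieu chain.

The closest work on the later stages is by Marić, Paljk and Zadnik [5]. Working in the dual chain, they conjectured that the states frozen by the $k$-th truncation of the expansion are those with domain walls more than $k$ bonds apart. They gave numerical evidence on short chains that the successive levels relax at $t\sim\Delta^k$, and they asked how this hierarchy is related to conserved quantities. The same scales appear in the bandwidths of Bethe strings [6], in the spectra of open chains [7], and in kinetic arguments [8]. These works do not derive the many-body dynamics at the later stages with error bounds.

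We do so here, at every stage and in the thermodynamic limit. There are two obstacles. First, the term that moves a domain of length $n$ also creates shorter domains, at the same order and with no gap to suppress them. Second, short domains travel fast, so even a small density of them matters at $t\sim\Delta^{n-1}$. Both obstacles are removed by a local dressing, built from the transfer matrix with auxiliary spin $n/2$.

### Summary

- **Section 2.** We define the hierarchy and state the main result.
- **Section 3.** We compute the folded Hamiltonian on jammed states up to the order at which they move. This proves the classification conjectured in [5].
- **Section 4.** We construct a conserved charge that detects short domains, and derive the dressing from it.
- **Section 5.** We prove the bounds on time evolution and determine the lifetimes.
- **Section 6.** We diagonalise every $H_n$ and solve a quench in closed form.

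## 2 Dynamics at strong coupling: the hierarchy

On a ring of $L$ sites we consider

$$
H=T-\Delta N,\qquad T=\sum_j(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+),\qquad N=\sum_j\frac{1-\sigma^z_j\sigma^z_{j+1}}2 .
\tag{1}
$$

Up to a constant, this is the XXZ Hamiltonian of [2] with $J=1/2$. We set $\kappa=1/(2\Delta)$ and $O(t)=e^{iHt}Oe^{-iHt}$.

A *configuration* is a product state in the $\sigma^z$ basis. A *wall* is a bond between opposite spins, so $N$ counts walls. A *domain* is the run of equal spins between consecutive walls. Given $n$, a domain is *short* if it has fewer than $n$ sites.

Let $\mathcal J_n$ be the span of the configurations without short domains, $P$ the projector onto it, and $Q=1-P$. Thus $\mathcal J_1$ is the whole Hilbert space, and $\mathcal J_2$ is the jammed space of [2]. A *local sum* is the sum of the translates of one finitely supported, $L$-independent operator, called its density.

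With $\bar s$ denoting the spin opposite to $s$, the hierarchy is

$$
\boxed{H_n=\sum_j\sum_{s=\uparrow,\downarrow}\Big(|s^{n+1}\,\bar s^{\,n}\,s^{n}\rangle\langle s^{n}\,\bar s^{\,n}\,s^{n+1}|+\text{h.c.}\Big)_{j,\dots,j+3n}}
\tag{2}
$$

This operator shifts a domain of length exactly $n$ by one site, provided no neighbour becomes short. It commutes with $N$ and $P$, and it annihilates $\mathcal J_{n+1}$. The first member, $H_1$, is the folded XXZ Hamiltonian.

### Main result

Fix $n\ge1$ and an order $K\ge2n$. There are constants $\Delta_0,L_0$ and a unitary $U=e^{S}e^{A}$ with the properties below. The generators $S$ and $A$ are anti-Hermitian local sums, polynomial in $\kappa$ and vanishing at $\kappa=0$.

Let $\Delta\ge\Delta_0$ and $L\ge L_0$. Let $\psi\in\mathcal J_n$ be a normalised eigenvector of $N$, for example any configuration in $\mathcal J_n$. Let $O$ act on $w$ consecutive sites. Then, for all real $\tau$ and $t=(2\Delta)^{n-1}\tau$,

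$$
\boxed{\Big|\langle U\psi|O(t)|U\psi\rangle-\langle\psi|e^{i\tau H_n}Oe^{-i\tau H_n}|\psi\rangle\Big|\le C\,\|O\|\,\kappa\,(1+|\tau|)^2}
\tag{3}
$$

Throughout, $C$ denotes constants that depend only on $n$, $K$ and $w$.

The dressed sector persists far beyond this time scale. If $O_{\rm sh}$ projects onto the configurations in which a short domain starts at a given site, then for all $t$

$$
\langle U\psi|O_{\rm sh}(t)|U\psi\rangle\le C\big[\kappa^2+\kappa^K|t|(1+\Delta|t|)\big].
\tag{4}
$$

Finally, if $\psi$ is a configuration, $U$ can be omitted from (3) at the cost of an additional error

$$
C\,\|O\|\,\kappa\,\sqrt{\min\{L,\;|t|+\ln\Delta\}} .
\tag{5}
$$

For $n=2$ this is $O(\Delta^{-1/2})$ at fixed $\tau$, uniformly in $L$. Hence the jammed product states of [2], with no dressing, evolve under $H_2$ on times of order $\Delta$. For larger $n$, (5) covers undressed states when $L\ll\Delta^2$.

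## 3 Jamming at all orders

Split $T=T_0+T_++T_-$, where $[N,T_0]=0$ and $[N,T_\pm]=\pm2T_\pm$. The recursion of [1] removes, order by order, the terms that change $N$. It yields a formal anti-Hermitian series $S=\sum_{k\ge1}\kappa^kS_k$ such that

$$
e^{-S}He^{S}=-\Delta N+\sum_{k\ge1}\kappa^{k-1}F_k,\qquad [F_k,N]=0,\qquad F_1=T_0=H_1 .
\tag{6}
$$

Both $S_k$ and $F_k$ are combinations of nested commutators of $k$ operators from $\{T_0,T_\pm\}$, so they are local sums. All terms of $S_k$ change $N$.

Let $n\ge2$, let $L$ be large, and let $\sigma\in\mathcal J_n$ be a configuration. Define $V|\sigma\rangle$ as the sum of all configurations obtained by shifting one domain of length $n$ by one site. We claim that there are constants $c_k$, independent of $\sigma$ and $L$, such that

$$
\boxed{F_k|\sigma\rangle=c_kN|\sigma\rangle+\delta_{k,n}V|\sigma\rangle,\qquad k\le n}
\tag{7}
$$

**Allowed transitions.** Suppose that $k\le n$ spin exchanges lead from $\sigma$ to $\sigma'\neq\sigma$, with $N(\sigma')=N(\sigma)$. Group the bonds used into maximal runs of adjacent bonds. Each run contains a wall of $\sigma$, since otherwise nothing in it can move. It contains only one, since two walls span at least $n+1$ bonds.

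Assume first that every domain keeps an untouched site. Each run is then flanked by two untouched, opposite spins. Between them there is at least one wall. If there is exactly one, conservation of magnetisation fixes its position. So $N(\sigma')=N(\sigma)$ would force $\sigma'=\sigma$.

Hence some domain has all its sites touched. This takes at least as many bonds as the domain has sites. The domain therefore has length $n=k$, each of these bonds is used once, and no other bond is used. If foreign spins enter the domain from both ends, two additional walls remain. The only other possibility is that one foreign spin crosses the whole domain, which is a shift.

**Amplitude.** Let $\sigma=\sigma_0,\sigma_1,\dots,\sigma_n$ be the stages of this crossing. For $0<k<n$ we have $N(\sigma_k)=N(\sigma)+2$. The configuration $\sigma_k$ cannot be reached in fewer than $k$ exchanges, and in $k$ exchanges only along this path.

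Write $e^S=\sum_k\kappa^kW_k$ and $w_k=\langle\sigma_k|W_k|\sigma\rangle$. Equation (6) gives

$$
-\tfrac12[N,W_k]+TW_{k-1}=\sum_{j=1}^kW_{k-j}F_j .
$$

Take the matrix element between $\sigma_k$ and $\sigma$. The terms with $j<n$ drop out, because $F_j|\sigma\rangle\propto|\sigma\rangle$. We obtain $w_k=w_{k-1}$ for $k<n$, and $\langle\sigma_n|F_n|\sigma\rangle=w_{n-1}$. Since $w_0=1$, the amplitude is 1.

**Diagonal part.** Expand $F_k$ in the single-bond terms of $T_0$ and $T_\pm$. Each such term involves its own bond and the two adjacent ones, and terms at distance greater than 2 commute.

A diagonal contribution uses each bond an even number of times. It therefore uses at most $k/2$ distinct bonds, which lie within distance $k-2$ of each other. One of them must be a wall of $\sigma$. All bonds involved are within distance $k-1<n$ of that wall, so no second wall is involved. By translation and spin-flip symmetry every wall contributes the same constant. This proves (7).

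### Consequences

The configurations that are common eigenvectors of $F_1,\dots,F_k$ are exactly those in $\mathcal J_{k+1}$ and the two Néel states. Indeed, (7) shows that the former are eigenvectors. The Néel states are the only ones with $N=L$, and no local sum connects them. Any other configuration has a shortest domain of length $\ell\le k$ and is moved by $F_\ell$. This is the classification conjectured in [5], written in the original spins.

Set $\varepsilon=-\Delta+\sum_{k\le n}c_k\kappa^{k-1}$ and $F=e^{-S}He^S-\varepsilon N$. Then

$$
FP=\kappa^{n-1}VP+O(\kappa^n),\qquad PVP=H_nP .
\tag{8}
$$

However, $QVP\neq0$. For $n=2$, $V$ sends $\uparrow\uparrow\downarrow\downarrow\uparrow\uparrow\downarrow\downarrow$ to states that include

$$
|{\uparrow\uparrow\uparrow\downarrow\downarrow\uparrow\downarrow\downarrow}\rangle+|{\uparrow\uparrow\downarrow\uparrow\uparrow\downarrow\downarrow\downarrow}\rangle=H_1|{\uparrow\uparrow\uparrow\downarrow\uparrow\downarrow\downarrow\downarrow}\rangle ,
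$$

where the outer domains continue beyond the sites shown. This leak lies in the range of $H_1$, so a local change of basis of order $\kappa$ removes it. We show next that such a cancellation occurs for every $n$ and at every order.

## 4 Invariants and dressing

For $n=1$ we take $A=0$. In this section $n\ge2$.

### 4.1 A charge that detects short domains

Write $\Delta=(q+q^{-1})/2$, so that $q=\kappa+O(\kappa^3)$ is analytic at $\kappa=0$. Introduce an auxiliary space with basis $|a\rangle$, $a=0,\dots,n$. With $z=e^{i\lambda}$, define

$$
\begin{aligned}
\alpha_0R|a,\uparrow\rangle&=\alpha_a|a,\uparrow\rangle+\gamma_a|a-1,\downarrow\rangle, &\alpha_a&=zq^a-z^{-1}q^{n+1-a},\\
\alpha_0R|a,\downarrow\rangle&=\alpha_{n-a}|a,\downarrow\rangle+\gamma_{a+1}|a+1,\uparrow\rangle, &\gamma_a&=\sqrt{(1-q^{2a})(1-q^{2(n+1-a)})}.
\end{aligned}
\tag{9}
$$

Up to a scalar, $R$ is the standard Lax operator with auxiliary spin $n/2$. That operator has diagonal entries $\sinh(u\pm\eta S^z)$ and off-diagonal entries $\sinh\eta\,S^\mp$. Here $q=e^{-\eta}$, $u=\eta/2+i\lambda$ and $S^z=n/2-a$.

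We use one published fact about it: the transfer matrix $\mathcal T(\lambda)=\mathrm{tr}_{\rm aux}(R_L\cdots R_1)$ commutes with $H$ for all $\lambda$ [9,10]. Consequently,

$$
X=i\,\mathcal T(0)^\dagger\,\partial_\lambda\mathcal T(0)
\tag{10}
$$

commutes with $H$. This is a charge of the type studied in [10]. For real $\lambda$ the operator $R$ is unitary, because $\alpha_{n+1-a}=-\bar\alpha_a$ and $|\alpha_a|^2+\gamma_a^2=|\alpha_0|^2$.

At $q=0$ the auxiliary space becomes the carrier of the box–ball system [11,12], with capacity $n$. It picks up a down spin unless it is full, and it drops one on an up site unless it is empty. Each such exchange has weight $z^{-1}$, and every other step has weight 1.

Let $P_r$ project onto the configurations with at most $r$ short domains. Call an operator $Y$ *tame* if, for each $r$, there is a local sum $Y^{(r)}$ with $YP_r=Y^{(r)}P_r$ for all sufficiently large $L$.

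A local sum creates only a bounded number of short domains. The commutator of a tame operator with a local sum is therefore tame. Appendix A proves two facts:

1. Every Taylor coefficient $X_k$ of $X$ in $\kappa$ is tame.
2. On the range of $P_r$, for large $L$, $X_0$ is diagonal and counts the exchanges made by the carrier in one turn.

Now define the formal series

$$
\boxed{M=nN-e^{-S}Xe^{S}=\sum_{k\ge0}\kappa^kM_k}
\tag{11}
$$

Its coefficients are tame.

The series $M$ commutes with $N$. To see this, note that $\kappa e^{-S}He^S=-N/2+O(\kappa)$ commutes with $N$ and $M$, and hence with $[M,N]$. The lowest nonzero coefficient $[M_k,N]$ would then commute with $N$. Since $N$ is Hermitian, this forces $[M_k,N]=0$. It follows that $M$ also commutes with $F$.

On the range of $P_r$ we have

$$
M_0(\sigma)=\sum_{\text{domains }D}(n-x_D),
\tag{12}
$$

where $x_D\le\min(n,|D|)$ is the number of exchanges made in $D$.

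The carrier leaves a domain with at least $n$ sites either full or empty, according to the sign of the domain. If the next domain also has at least $n$ sites, it contributes zero to (12). Therefore:

- $M_0$ vanishes on $\mathcal J_n$, and it is at least 1 on every other configuration in the range of $P_r$.
- $M_0(\sigma)$ depends only on the positions and signs of the short domains of $\sigma$.

So $M_0$ provides the gap that the Hamiltonian lacks.

### 4.2 The dressing

We work modulo $\kappa^{K+1}$, with $L$ above a threshold that depends only on $n$ and $K$. We construct anti-Hermitian local sums $A_k$, commuting with $N$, such that $A=\sum_{k=1}^K\kappa^kA_k$ satisfies

$$
QM'P=0,\qquad M'=e^{-A}Me^{A}.
\tag{13}
$$

At order zero this holds because $M_0P=0$. Suppose $A_1,\dots,A_{k-1}$ are known. The coefficient of $\kappa^k$ in $M'$ is $Y+[M_0,A_k]$, where $Y$ is known, tame, and commutes with $N$.

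On $\mathcal J_n$, $Y$ acts as a local sum whose density $y$ is supported on some interval. Enlarge this interval by $n$ sites on each side, and expand $y=\sum y_{c'c}|c'\rangle\langle c|$ in configurations of the enlarged interval $I$. Call $c$ *clean* if no short domain lies between two walls inside $I$.

Only terms with clean $c$ act on $\mathcal J_n$. Any short domain that such a term creates lies inside $I$, together with both its walls. Hence the resulting configuration is outside $\mathcal J_n$ exactly when $c'$ is not clean. In that case its $M_0$-eigenvalue is a number $m(c')\ge1$ that depends only on $c'$.

The terms that change $N$ add up to zero on $\mathcal J_n$, so we discard them. Put

$$
B=-\sum_j\ \sum_{\substack{c\ \text{clean}\\ c'\ \text{not clean}}}\frac{y_{c'c}}{m(c')}\,\big(|c'\rangle\langle c|\big)_j,\qquad A_k=B-B^\dagger .
\tag{14}
$$

Then $B^\dagger P=0$ and $[M_0,A_k]P=M_0BP=-QYP$. This proves (13) at order $k$ and completes the induction.

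### 4.3 The Hamiltonian in the dressed sector

Let $G=e^{-A}Fe^A=\sum_k\kappa^kG_k$. Its coefficients are Hermitian local sums that commute with $N$, and $[G,M']=0$.

Suppose that $h=QG_kP$ is the first nonzero off-diagonal block, with $k\le K$. By (13) and $M_0P=0$, the order $\kappa^k$ of $Q[G,M']P=0$ reads $M_0h=0$. The range of $h$ is spanned by configurations with a bounded, nonzero number of short domains, where $M_0\ge1$. Hence $h=0$, and every $G_k$ with $k\le K$ commutes with $P$.

To identify $GP$, multiply $Fe^AP=e^APGP$ on the left by $P$. Using the adjoint of (8), we get

$$
(Pe^AP)(PGP)=PFe^AP=\kappa^{n-1}H_nP+O(\kappa^n).
$$

Since $Pe^AP=P+O(\kappa)$, it follows that

$$
\boxed{G_kP=0\quad(k<n-1),\qquad G_{n-1}P=H_nP}
\tag{15}
$$

Now truncate $S$ at order $K$ and set $U=e^Se^A$. We obtain the operator identity

$$
U^\dagger HU=H_*+\kappa^K\mathcal R,\qquad H_*=\varepsilon N+\sum_{k<K}\kappa^kG_k .
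\tag{16}
$$

By Appendix B, $\mathcal R$ has an exponentially localised density, bounded uniformly in $L$ and in $\Delta\ge\Delta_0$. Moreover $\|U^\dagger OU-O\|\le C\kappa\|O\|$. For $n=1$, Eqs. (15) and (16) hold with $\varepsilon=-\Delta$ and $G_k=F_{k+1}$.

## 5 Time evolution

### 5.1 Dressed states

We use the following estimate from Appendix B. Take a local sum of strength $g$, and perturb it by an exponentially localised term of strength $\delta$. At time $t$, the evolved operator $O$ changes in norm by at most

$$
C\,\delta\,\|O\|\,|t|\,(1+g|t|).
\tag{17}
$$

First replace $U^\dagger OU$ by $O$. Then apply (17) to (16), with $g=C\Delta$ and $\delta=C\kappa^K$. This gives

$$
\big|\langle U\psi|O(t)|U\psi\rangle-\langle\psi|e^{iH_*t}Oe^{-iH_*t}|\psi\rangle\big|\le C\|O\|\big[\kappa+\kappa^K|t|(1+\Delta|t|)\big].
\tag{18}
$$

For $t=\kappa^{1-n}\tau$ and $K\ge2n$, the right-hand side is at most $C\|O\|\kappa(1+|\tau|)^2$.

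The operator $H_*$ preserves $\mathcal J_n$ and $N$. By (15), up to a phase,

$$
e^{-iH_*t}\psi=e^{-i\tau(H_n+\kappa G')}\psi,\qquad G'=\sum_{k=n}^{K-1}\kappa^{k-n}G_k .
$$

The fast terms are absent from this expression. We can therefore apply (17) again, with time $\tau$, $g=C$ and $\delta=C\kappa$. This proves (3).

For (4), let $\phi=e^{-iU^\dagger HUt}\psi$. Since $O_{\rm sh}$ annihilates $\mathcal J_n$, (17) gives $\|O_{\rm sh}\phi\|^2\le C\kappa^K|t|(1+\Delta|t|)$. Combining this with $\|O_{\rm sh}U\phi\|\le\|O_{\rm sh}\phi\|+C\kappa$ proves (4).

### 5.2 Undressed configurations

In the interaction picture with respect to $\Delta N$, the hopping has range four and strength independent of $\Delta$. The Lieb–Robinson velocity of $H$ is therefore independent of $\Delta$. Up to an error $C\kappa\|O\|$, we can replace $O(t)$ by an operator $O_\Lambda$ with $\|O_\Lambda\|\le\|O\|$, supported on an interval of length $|\Lambda|=C(|t|+\ln\Delta)$.

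With an error of the same size in $U^\dagger O_\Lambda U$, we can drop all terms of $S$ and $A$ outside a concentric interval $\Lambda'$ of length $3|\Lambda|$. If $\Lambda'$ exceeds the ring, we use the whole ring instead.

The densities of $S$ and $A$ have norm $O(\kappa)$ and no diagonal matrix elements. Terms with disjoint supports thus map a configuration $\sigma$ to orthogonal vectors. Hence

$$
\|(e^{S_{\Lambda'}}e^{A_{\Lambda'}}-1)\sigma\|\le\|S_{\Lambda'}\sigma\|+\|A_{\Lambda'}\sigma\|\le C\kappa\sqrt{|\Lambda'|},
$$

which proves (5).

### 5.3 Lifetimes

Let $\sigma$ be a configuration whose shortest domain has length exactly $n$, and consider the dressed state $U\sigma$.

**Not all domains have length $n$.** The lifetime is then exactly of order $\Delta^{n-1}$. On the one hand, (3) shows that for $|\tau|\le1$ local observables change by at most $C\|O\|(|\tau|+\kappa)$.

On the other hand, some domain of length $n$ has a longer neighbour, so one term of (2) moves it. Let $O$ project onto the initial configuration of the sites in that term. Then $\|(1-O)H_n\sigma\|\ge1$, and the third $\tau$-derivative of $e^{i\tau H_n}Oe^{-i\tau H_n}$ is bounded uniformly in $L$. So there is a $\tau_0>0$, depending only on $n$, such that

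$$
\langle U\sigma|O(t)|U\sigma\rangle\le1-\tau^2/2+C\kappa,\qquad|\tau|\le\tau_0 .
$$

**All domains have length $n$.** Then $\sigma=\uparrow^n\downarrow^n\uparrow^n\downarrow^n\cdots$. The subspace of $\mathcal J_n$ with $N=L/n$ is spanned by the $2n$ translates of $\sigma$. Two distinct translates differ on at least $L/n$ sites, so for large $L$ no $G_k$ connects them.

Thus $\sigma$ is an eigenvector of $H_*$. By (18), local observables in $U\sigma$ stay constant up to $O(\kappa)$ for $|t|\le\Delta^{(K-2)/2}$, and $K$ is arbitrary. These close-packed states are not frozen in the sense of [5] beyond level $n-1$. Once dressed, they nevertheless outlive any fixed power of $\Delta$.

## 6 Coordinate Bethe Ansatz

The hierarchy is self-similar. On the infinite chain with finitely many walls, deleting $n-1$ sites from each finite domain maps $\mathcal J_n$ bijectively onto $\mathcal J_1$ and turns $H_n$ into $H_1$. On a ring the quantisation conditions depend on $n$. We derive them by extending the hard-rod description of $H_1$ in [4].

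### 6.1 Elementary particles

Write 1 for a wall and 0 for any other bond. A configuration in $\mathcal J_n$ is a unique concatenation of blocks $\mathsf u=10^{n-1}$ and $p=L-nN$ further zeros. In this language $H_n$ is the move $\mathsf{uu}0\leftrightarrow0\mathsf{uu}$. If $p=0$, no move is possible.

For $p\ge1$ introduce the letters $\mathsf a=\mathsf{uu}$, $\mathsf b=\mathsf u0$ and $\mathsf c=0$. Parse the word by the rules $\mathsf u^{2k}0=\mathsf a^k\mathsf c$ and $\mathsf u^{2k+1}0=\mathsf a^k\mathsf b$. The moves become

$$
\mathsf{ab}\leftrightarrow\mathsf{ba},\qquad\mathsf{ac}\leftrightarrow\mathsf{ca}.
$$

The letters $\mathsf a$ are thus mobile rods of length $2n$, and their number $r$ is conserved.

Deleting the rods leaves a configuration in $\mathcal J_{n+1}$ on a ring of $L-2nr$ sites. We call it the *pattern*. It consists of $p$ letters, each of which also records the spin at its left end. The pattern is conserved up to translation. Let $d$ be its minimal period in sites and $\nu$ the number of letters in one period.

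The states with $r=0$ or $p=0$ have zero energy. It remains to solve each sector with $r\ge1$ and a given pattern.

### 6.2 Bethe equations and completeness

Unroll the ring. Number the rods by $\alpha\in\mathbb Z$, and number the pattern letters by $i\in\mathbb Z$ in agreement with a fixed representative of the pattern. Let $i_\alpha$ label the last pattern letter before rod $\alpha$, and set $y_\alpha=\alpha+i_\alpha$. Then

$$
y_1<\dots<y_r<y_1+p+r .
$$

Rod $\alpha$ starts at $x+2n\alpha+D(i_\alpha)$. Here $x$ is an integer independent of $\alpha$, $D(0)=0$, and $D(i)-D(i-1)$ is the length of letter $i$. The Hamiltonian leaves $x$ fixed and moves the $y_\alpha$ by $\pm1$ with hard-core exclusion.

Two pairs $(x,y)$ describe the same configuration exactly when they are related by renumbering the rods or the pattern. These renumberings are generated by

$$
\begin{aligned}
(x;y)&\mapsto(x+2n;\ y_2-1,\dots,y_r-1,\ y_1+p+r-1),\\
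(x;y)&\mapsto(x+d;\ y_1-\nu,\dots,y_r-\nu).
\end{aligned}
\tag{19}
$$

The sector is therefore the space of functions invariant under (19).

Diagonalise translations by writing $\Psi=e^{i\theta x}\Phi(y)$, with $e^{i\theta L}=1$. The second condition in (19) says that the $\nu$-th power of the shift $\Phi(y)\mapsto\Phi(y_1+1,\dots,y_r+1)$ equals $e^{i\theta d}$. We can thus diagonalise this shift as well, with eigenvalues $\omega$ satisfying $\omega^\nu=e^{i\theta d}$. The first condition becomes

$$
\Phi(y_2,\dots,y_r,y_1+p+r)=\omega e^{-2in\theta}\,\Phi(y).
$$

This defines $r$ free fermions on a twisted ring of $p+r$ sites. The Slater determinants $\det[e^{ik_\beta y_\alpha}]$ form a basis of that space. They diagonalise the shift with eigenvalue $e^{i\mathcal P}$, where $\mathcal P=\sum_\beta k_\beta$. Keeping those with $e^{i\mathcal P}=\omega$, we find

$$
\boxed{e^{ik_\beta(p+r)}=(-1)^{r-1}e^{i(\mathcal P-2n\theta)},\qquad e^{i\nu\mathcal P}=e^{id\theta},\qquad E=2\sum_{\beta=1}^r\cos k_\beta}
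\tag{20}
$$

Each step was a direct-sum decomposition. Hence the solutions $(\theta,\{k_\beta\})$ of (20), taken modulo $2\pi$ and with distinct $k_\beta$, label a basis of the sector. There are no null vectors and no repetitions.

For $n=1$ and a polarised pattern, (20) reduces to the quantisation condition of [4]. In the labelling of [2], the removal of redundant solutions relied on a conjecture. No such step is needed here.

### 6.3 An exactly solvable unjamming

Take the periodic configuration with unit cell $\downarrow^n\uparrow^{n+1}$. Let $\rho(t)$ be the density per site of up domains of length exactly $n$, in the limit $L\to\infty$.

In letters the configuration is $\mathsf{acac}\cdots$, and the domains counted by $\rho$ are the pairs $\mathsf{aa}$. For a finite train of unit cells in a sea of up spins, the dynamics under $H_n$ is exactly that of free fermions starting on alternate sites. By Lieb–Robinson bounds for both models, the value per cell for a long train tends to that of the periodic state.

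For the fermions, with dispersion $2\cos k$, the alternating initial state gives

$$
\langle c_y^\dagger c_y\rangle=\tfrac12\big[1\pm J_0(4\tau)\big],\qquad|\langle c_y^\dagger c_{y+1}\rangle|=\tfrac12|J_1(4\tau)|,
$$

where $J_0$ and $J_1$ are Bessel functions. Each cell contains two fermionic sites. Wick's theorem and (3) then give, for the dressed state evolving under the full XXZ Hamiltonian,

$$
\boxed{\rho(t)=\frac{1-J_0(4\tau)^2-J_1(4\tau)^2}{2(2n+1)}+O\!\left(\frac{(1+|\tau|)^2}{\Delta}\right),\qquad\tau=\frac{t}{(2\Delta)^{n-1}}}
\tag{21}
$$

The free-fermion calculation is of the kind used for the phase model [13] and for $H_1$ [4]. What is new is its validity for the XXZ chain on every time scale $\Delta^{n-1}$. For $n=2$, Eq. (21) also holds for the undressed state $\downarrow\downarrow\uparrow\uparrow\uparrow\cdots$, with error $O(\Delta^{-1/2})$ at fixed $\tau$.

## 7 Conclusion

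The jammed sector of each folded XXZ model is governed, on the next time scale, by another folded XXZ model with longer rods. We proved this for every level, with errors uniform in the system size, and solved all the resulting Hamiltonians. The $n$-th level is protected by the charge with auxiliary spin $n/2$. For the XXZ chain, this answers the question of [5] about the role of conserved quantities.

Two questions remain open. The dressing was constructed to any finite order, and we make no claim about its convergence. For $n\ge3$, our thermodynamic-limit result also requires dressed initial states. Heuristically, an undressed state emits a density of order $\Delta^{-2}$ of fast magnons, and these should displace the pattern at $t\gtrsim\Delta^2$. Describing that regime requires further work.

## Appendix A: Locality of the charge

Write $R^{a'a}=\langle a'|R|a\rangle$, which is an operator on one spin. On the doubled auxiliary space define, at $\lambda=0$,

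$$
\mathbb E^{(b'a'),(ba)}=(R^{b'b})^\dagger R^{a'a},\qquad \dot{\mathbb E}^{(b'a'),(ba)}=(R^{b'b})^\dagger\partial_\lambda R^{a'a}.
$$

Then $X=i\sum_j\mathrm{tr}(\dot{\mathbb E}_j\mathbb E_{j-1}\cdots\mathbb E_{j-L+1})$.

Let $\langle e|=\sum_a\langle aa|$. Unitarity of $R$ gives $\langle e|\mathbb E=\langle e|$. Put $\Pi=|00\rangle\langle e|$ and $\mathbb D=\mathbb E-\Pi$. Then $\Pi\mathbb E=\Pi$, and $\langle e|$ annihilates every Taylor coefficient of $\mathbb D$. Expanding the product from the left gives

$$
X=i\sum_j\Big[\sum_{m=0}^{L-2}\langle e|\dot{\mathbb E}_j\mathbb D_{j-1}\cdots\mathbb D_{j-m}|00\rangle+\mathrm{tr}\big(\dot{\mathbb E}_j\mathbb D_{j-1}\cdots\mathbb D_{j-L+1}\big)\Big].
\tag{22}
$$

### Resetting words

Call $s^ns'^{\,n}$ a *resetting word*, for any spins $s,s'$. At $q=\lambda=0$, $R$ is a permutation equal to its own inverse.

Run the carrier through a resetting word, starting with load $a$. After the first half, its load is $a_*=0$ if $s=\uparrow$ and $a_*=n$ if $s=\downarrow$. On the second half it leaves behind the word $s^n$, whatever $s'$ is. Its final load does not depend on $a$.

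The adjoint row runs a second carrier backwards, starting with load $b'$. This carrier first reads $s^n$, so it reaches the midpoint with load $a_*$. It then undoes the first half exactly and exits with load $b=a$. The spins it leaves behind do not depend on $a$.

Thus, at order zero and acting on a resetting word, $\mathbb E_{2n}\cdots\mathbb E_1$ has the form $|v\rangle\langle e|$, where $v$ is a vector in the doubled auxiliary space and the $2n$ spins. For any Taylor coefficient $\mathbb D^{(k)}$, we obtain on that word

$$
\mathbb D^{(0)}_{2n}\cdots\mathbb D^{(0)}_1\mathbb D^{(k)}_0=\mathbb E^{(0)}_{2n}\cdots\mathbb E^{(0)}_1\mathbb D^{(k)}_0=0 .
\tag{23}
$$

### Tameness

A window of $4n$ sites that encloses no short domain contains a resetting word. If it has a wall at distance at least $n$ from both ends, take the $2n$ sites around that wall. Otherwise take its uniform central part.

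Apply the coefficient of $\kappa^k$ in (22) to a configuration with at most $r$ short domains. In each term, at most $k$ sites carry a factor of positive order. Among $k+r+1$ disjoint windows, one therefore contains neither such a factor nor a short domain.

By (23), every string of more than $4n(k+r+1)$ factors $\mathbb D$ vanishes. For large $L$ this includes the trace term. The remaining terms form a local sum, so $X_k$ is tame.

### Order zero

For large $L$, a configuration $\sigma$ in the range of $P_r$ contains a resetting word. Exactly one carrier history then closes around the ring. At $q=0$ we have $\mathcal T(\lambda)|\sigma\rangle=z^{-x(\sigma)}|\tilde\sigma\rangle$, where $x(\sigma)$ is the number of exchanges.

The output $\tilde\sigma$ contains $n$ consecutive equal spins, so the backward history is unique as well. Hence $\mathcal T(0)^\dagger|\tilde\sigma\rangle=|\sigma\rangle$, and $X_0|\sigma\rangle=x(\sigma)|\sigma\rangle$.

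## Appendix B: Locality estimates

These estimates are standard; see, for example, [14,15].

### Conjugation

Let $Z$ be a local sum of range $\ell$ whose density has norm at most $c|\kappa|$. Let $O$ be supported on $w$ consecutive sites. Then $\mathrm{ad}_Z^mO$ is supported on at most $w+2m\ell$ sites, and

$$
\frac{\|\mathrm{ad}_Z^mO\|}{m!}\le\frac{\|O\|}{m!}\prod_{i=1}^m2c|\kappa|(w+2i\ell)\le2^{w/(2\ell)}\,(8\ell c|\kappa|)^m\,\|O\| .
$$

Apply this successively to $S$ and $A$. For complex $\kappa$ in a small disc independent of $L$, the series for $e^{-A}e^{-S}Oe^Se^A$ converges, even when each term is weighted by the exponential of its range.

Cauchy's estimate then gives $\|U^\dagger OU-O\|\le C\kappa\|O\|$. Applied to the density of $\kappa H$, it gives (16) with $\mathcal R=\sum_{j,m}\mathcal R_{j,m}$. Here $\mathcal R_{j,m}$ is supported within distance $m$ of site $j$, and $\|\mathcal R_{j,m}\|\le Ce^{-m}$.

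### Perturbed evolution

Let $O_s$ be the evolution of $O$ under a Hermitian local sum of strength $g$. The Lieb–Robinson bound [15] states that

$$
\|[O',O_s]\|\le C\|O'\|\|O\|\,e^{-\mu(\mathrm{dist}-v|s|)},
$$

where $\mathrm{dist}$ is the distance between the supports of $O$ and $O'$, $v\le Cg$, and $\mu>0$ depends only on the range.

Consider a perturbation $\sum_{j,m}\mathcal R_{j,m}$ with $\|\mathcal R_{j,m}\|\le\delta e^{-m}$. Use the trivial bound inside the light cone and the Lieb–Robinson bound outside it. This gives

$$
\sum_{j,m}\|[\mathcal R_{j,m},O_s]\|\le C\delta\|O\|(1+g|s|).
$$

Integrating over $s$ in Duhamel's formula yields (17).
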